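\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\conv}{\mathrm{conv}}

\title{A Short Proof of the Embedding Theorem for Linear Diversities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diversity measures the spread of each finite set of points, as a metric does for pairs. Bryant and Tupper proved that a finite semidiversity embeds in a Minkowski linear diversity if and only if it has negative type, and that the target can then be taken to be the circumradius with respect to a simplex. Their proof passes through an integral representation for functionals on convex bodies. We give a self-contained proof in which this is replaced by a telescoping sum. The sum identifies each M\"obius coefficient of the diversity with the increase caused by adding one point to a certain finite set, so the coefficients are non-negative by monotonicity. We also give short proofs of the accompanying characterizations and of the embedding theorem for sublinear diversities.
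\end{abstract}

\section{Introduction}

We first recall the definitions, then state the results and compare our argument with earlier ones, and finally outline the paper.

Let $\delta$ be a non-negative function on the finite subsets of a set $X$. The pair $(X,\delta)$ is a {\em semidiversity} if
\begin{quotation}
\noindent (D1) $\delta(A)=0$ whenever $|A|\leq 1$,\\
(D2) $\delta(A\cup C)\leq\delta(A\cup B)+\delta(B\cup C)$ whenever $B\neq\emptyset$,
\end{quotation}
and a {\em diversity} \cite{BT12} if also $\delta(A)>0$ for $|A|\geq2$. Taking $|B|=1$ and $C=\emptyset$ in (D2) shows that $\delta$ is {\em monotonic}: adding a point never decreases it. From now on $X$ is nonempty, the letters $A,B$ denote nonempty finite sets, and all set functions are zero on $\emptyset$.

An {\em embedding} of $(X,\delta)$ into $(Y,\eta)$ is a map $f:X\to Y$, not necessarily injective, with $\eta(f(A))=\delta(A)$ for all $A\subseteq X$. A semidiversity on a finite set $X$ has {\em negative type} \cite{WBT} if
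\[
\sum_{A,B}x_Ax_B\,\delta(A\cup B)\leq0
\]
for every real vector $x$, indexed by the nonempty subsets of $X$, with $\sum_Ax_A=0$.

For subsets of $\R^k$ write $A\pm B=\{a\pm b:a\in A,\,b\in B\}$. A semidiversity $(\R^k,\delta)$ is {\em sublinear} if
\begin{quotation}
\noindent (D3) $\delta(\lambda A)=\lambda\delta(A)$ and $\delta(A+B)\leq\delta(A)+\delta(B)$
\end{quotation}
for all $A,B$ and $\lambda\geq0$, and {\em linear} if the inequality is always an equality. A compact convex set $K\subseteq\R^k$ with nonempty interior is the {\em kernel} of the {\em Minkowski diversity}
\[
\delta_K(A)=\inf\{\lambda\geq0:A\subseteq\lambda K+z\text{ for some }z\in\R^k\}.
\]

The {\em support function} of $A\subseteq\R^k$ is $h_A(u)=\max_{a\in A}a\cdot u$. We need two standard facts about it \cite[Chapter~1]{Schneider}.
\begin{enumerate}
\item $h_{A+B}=h_A+h_B$, and $h_{\lambda A}=\lambda h_A$ for $\lambda\geq0$.
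\item $h_A\leq h_B$ if and only if $A\subseteq\conv(B)$.
\end{enumerate}

Our main aim is a simple proof of the first of the following results of Bryant and Tupper \cite[Thms.~9 and~10]{BT24}. That proof assumes nothing beyond the two facts above.
\begin{enumerate}
\item (Theorem~\ref{thm:main}) For a finite semidiversity, having negative type is equivalent to embedding in a linear diversity, and to embedding in a Minkowski diversity whose kernel is a simplex.
\item (Theorem~\ref{thm:subEmbed}) For a finite semidiversity, being a maximum of finitely many semidiversities of negative type is equivalent to embedding in a sublinear diversity, and to embedding in a Minkowski diversity.
\end{enumerate}
We also recover their two characterizations on $\R^k$ \cite[Thms.~5 and~7]{BT24}: linear semidiversities are integrals of support functions (Theorem~\ref{thm:integral}), and sublinear semidiversities are maxima of linear ones (Theorem~\ref{thm:max}).

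The difficulty in Theorem~\ref{thm:main} is to show that linearity forces negative type. In \cite{BT24} the diversity is extended to convex bodies, shown to be Lipschitz for the Hausdorff metric, and represented by a measure on the sphere using a theorem that goes back to Firey \cite{Firey}. The sphere is then partitioned according to the orderings of $X$. Integration over the parts gives an embedding into an auxiliary diversity, which has negative type by a theorem of Wu, Bryant and Tupper \cite{WBT}.

We replace these steps by one formula. Negative type is equivalent to the non-negativity of certain M\"obius coefficients $w_S$, one for each nonempty $S\subsetneq X$. When $X$ is a subset of a linear diversity, we show that
\begin{equation}\label{eq:key}
w_S=\delta(D_S\cup\{0\})-\delta(D_S),\qquad\text{where }D_S=S-(X\setminus S).
\end{equation}
This is non-negative because $\delta$ is monotonic. No measure or limit is needed, and semidiversities require no separate treatment.

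To our knowledge \eqref{eq:key} is new. The other ingredients of Theorem~\ref{thm:main} are known, and we prove them here so that the whole argument can be seen. The coefficients $w_S$, the criterion $w_S\geq0$ and their use as coordinates come from \cite{WBT}. The criterion belongs to the theory of alternating and negative definite functions \cite{Choquet,BCR}, as explained in \cite{BT26}, where the embedding theorems are applied to submodular functions. The link between negative type and simplex kernels is due to Bryant, Huber, Moulton and Tupper \cite{BHMT}. Our proof of \eqref{eq:key} sorts points along a direction, as do \cite{BT24,WBT}, and the telescoping sum is the one that decomposes a line metric into cuts \cite{DL}. Signed Minkowski sums were used earlier to study linear functionals on generalized permutahedra by Jochemko and Ravichandran \cite{JR}.

Section~\ref{sec:Rk} deals with diversities on $\R^k$. Subsection~\ref{sub:examples} treats Minkowski diversities, Subsection~\ref{sub:properties} proves the identity behind \eqref{eq:key}, and Subsection~\ref{sub:char} gives the two characterizations. Section~\ref{sec:embed} proves the embedding theorems. The proof of Theorem~\ref{thm:main} does not use Subsection~\ref{sub:char}.

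\section{Linear and sublinear diversities on $\R^k$}\label{sec:Rk}

In this section we derive what we need about diversities on $\R^k$. When constructing them we never have to check (D2). Indeed, for $b\in B$ we have
\[
A\cup C\subseteq(A\cup B)+(B\cup C)+\{-b\},
\]
even if $A$ or $C$ is empty, so (D2) follows from (D1), (D3) and monotonicity.

\subsection{Examples from the generalized circumradius}\label{sub:examples}

For any kernel $K$, the function $\delta_K$ is finite, monotonic and positively homogeneous. As $K$ is bounded, $\delta_K$ vanishes only on sets with at most one point. As $K$ is convex, $\lambda K+\mu K=(\lambda+\mu)K$ for $\lambda,\mu\geq0$, which gives (D3). Hence $(\R^k,\delta_K)$ is a sublinear diversity \cite{BHMT}.

For a simplex there is an explicit formula; compare \cite[Prop.~6]{BT24}. Recall that the barycentric coordinates of a simplex $K\subseteq\R^k$ form an affine bijection $\beta=(\beta_0,\ldots,\beta_k)$ from $\R^k$ onto $\{t\in\R^{k+1}:\sum_it_i=1\}$, with $K=\{y:\beta(y)\geq0\}$.

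\begin{proposition}\label{prop:simplex}
If the kernel $K$ is a simplex with barycentric coordinates $\beta$, then
\[
\delta_K(A)=1-\sum_{i=0}^k\min_{a\in A}\beta_i(a),
\]
and $\delta_K$ is linear.
\end{proposition}
\begin{proof}
The translates of $\lambda K$ are the sets $\{y:\beta(y)\geq t\}$ with $\sum_it_i=1-\lambda$. Such a set contains $A$ exactly when $t_i\leq\min_{a\in A}\beta_i(a)$ for all $i$, and $\lambda$ is least when these are equalities. This proves the formula. Writing $\beta_i(y)=\beta_i(0)-y\cdot v_i$ turns it into $\delta_K(A)=\sum_ih_A(v_i)$, which is linear in $A$.
\end{proof}

\subsection{Properties inherited from support functions}\label{sub:properties}

Relations between support functions carry over to diversities. The argument for the first part below is taken from \cite{BHMT}.

\begin{proposition}\label{prop:order}
Let $(\R^k,\delta)$ be a sublinear semidiversity.
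\begin{enumerate}
\item If $h_A\leq h_B$ then $\delta(A)\leq\delta(B)$.
\item If $\delta$ is linear, then an equality of finite sums $\sum_ih_{A_i}=\sum_jh_{B_j}$ implies $\sum_i\delta(A_i)=\sum_j\delta(B_j)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}
\item Each $a\in A$ is a convex combination $\sum_{b\in B}t_bb$. The Minkowski sum $\sum_bt_bB$ contains both $a$ and $B$, so $\delta(B\cup\{a\})\leq\sum_bt_b\delta(B)=\delta(B)$. Adding the points of $A$ to $B$ one at a time gives $\delta(A)\leq\delta(A\cup B)\leq\delta(B)$.
\item Apply part 1, in both directions, to the sets $\sum_iA_i$ and $\sum_jB_j$.\qedhere
\end{enumerate}
\end{proof}

We now come to the key step.

\begin{proposition}\label{prop:gaps}
Let $(\R^k,\delta)$ be a linear semidiversity, $X$ a finite set and $f:X\to\R^k$ any map. For nonempty $S\subsetneq X$ put $D_S=f(S)-f(X\setminus S)$. Then for all nonempty $A\subseteq X$,
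\[
\delta(f(X))-\delta(f(A))=\sum_{S:\,A\subseteq S\subsetneq X}\big(\delta(D_S\cup\{0\})-\delta(D_S)\big).
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:order}, part 2, with the negative terms moved across, it suffices to prove the same identity for support functions. Fix $u\in\R^k$, call $f(a)\cdot u$ the {\em height} of $a\in X$, and let $t_1<\cdots<t_m$ be the distinct heights. The term for $S$ is
\[
h_{D_S\cup\{0\}}(u)-h_{D_S}(u)=\max\Big\{0,\ \min_{b\in X\setminus S}f(b)\cdot u-\max_{a\in S}f(a)\cdot u\Big\}.
\]
It is zero unless $S$ consists of all the points of height at most $t_j$ for some $j<m$, in which case it is $t_{j+1}-t_j$. If $t_i$ is the greatest height in $A$, then this set contains $A$ exactly when $j\geq i$. The sum is therefore
\[
\sum_{j=i}^{m-1}(t_{j+1}-t_j)=t_m-t_i=h_{f(X)}(u)-h_{f(A)}(u).\qedhere
\]
\end{proof}

\subsection{Characterization of linear and sublinear diversities}\label{sub:char}

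Both characterizations follow from one construction, a standard device for extending positive functionals. Let $\sC$ be the space of continuous real functions on the unit sphere $\bbS^{k-1}$, and regard support functions as elements of $\sC$. We use three textbook theorems \cite{RS}.
\begin{enumerate}
\item (Hahn--Banach) If $p:\sC\to\R$ is sublinear, then a linear functional $L\leq p$ on a subspace extends to a linear functional $L\leq p$ on $\sC$.
\item (Riesz) A positive linear functional on $\sC$ is integration against a unique finite positive Borel measure.
\item (Kakutani--Krein) A uniformly closed subspace of $\sC$ that contains $1$, separates points and is closed under absolute values is all of $\sC$.
\end{enumerate}
The last two are needed only for Theorem~\ref{thm:integral}, on which nothing else here depends.

\begin{proposition}\label{prop:envelope}
Let $(\R^k,\delta)$ be a sublinear semidiversity, and for $g\in\sC$ define
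\[
p(g)=\inf\{\delta(A):g\leq h_A\}.
\]
Then $p$ is a finite, non-negative, sublinear functional with $p(h_A)=\delta(A)$. If $L\leq p$ is a linear functional on $\sC$, then $L$ is positive and $A\mapsto L(h_A)$ is a linear semidiversity bounded above by $\delta$.
\end{proposition}
\begin{proof}
We have $g\leq h_A$ for $A=\{-r,r\}^k$ with $r$ large, so $0\leq p(g)<\infty$. Sublinearity follows from (D3), and $p(h_A)=\delta(A)$ from Proposition~\ref{prop:order}. If $g\leq0=h_{\{0\}}$ then $L(g)\leq p(g)=0$, so $L$ is positive. Thus $A\mapsto L(h_A)$ is monotonic, additive, positively homogeneous and at most $\delta$. It vanishes on singletons because $\pm L(h_{\{a\}})=L(h_{\{\pm a\}})\leq0$.
\end{proof}

The next result is essentially Firey's \cite{Firey}, and we claim no novelty for the method.

\begin{theorem}\label{thm:integral}
The linear semidiversities on $\R^k$ are exactly the functions
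\[
\delta(A)=\int_{\bbS^{k-1}}h_A(u)\,\mathrm{d}\nu(u),
\]
where $\nu$ is a finite positive Borel measure with $\int u\,\mathrm{d}\nu(u)=0$. The measure is determined by $\delta$.
\end{theorem}
\begin{proof}
Such an integral is monotonic, additive, positively homogeneous and zero on singletons, so it is a linear semidiversity.

Conversely, let $\delta$ be a linear semidiversity. The differences $h_A-h_B$ form a subspace $V$ of $\sC$. By Proposition~\ref{prop:order}, $L(h_A-h_B)=\delta(A)-\delta(B)$ is a well-defined linear functional on $V$. Moreover $L\leq p$, since $h_A-h_B\leq h_C$ implies $\delta(A)\leq\delta(B)+\delta(C)$. Extend $L$ by Hahn--Banach. The extension is positive by Proposition~\ref{prop:envelope}, so Riesz's theorem supplies $\nu$. Evaluating at singletons gives $\int u\,\mathrm{d}\nu(u)=0$.

For uniqueness it suffices that $V$ be dense. It contains the linear functions, so it separates points, and $|h_A-h_B|=2h_{A\cup B}-h_{A+B}\in V$. Its closure contains $1$, the uniform limit of $h_A$ as $A$ runs through finer and finer nets of the sphere. Now apply Kakutani--Krein to the closure.
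\end{proof}

\begin{theorem}\label{thm:max}
Every sublinear semidiversity on $\R^k$ is the pointwise maximum of a family of linear semidiversities. Conversely, a finite-valued pointwise supremum of linear semidiversities is a sublinear semidiversity.
\end{theorem}
\begin{proof}
Let $\delta$ be sublinear and fix $B$. On the span of $h_B$ put $L(th_B)=t\delta(B)$. Then $L(th_B)\leq p(th_B)$: equality holds for $t\geq0$, and for $t<0$ we use $p\geq0$. Extend $L$ by Hahn--Banach. By Proposition~\ref{prop:envelope}, $A\mapsto L(h_A)$ is a linear semidiversity which is at most $\delta$, and it agrees with $\delta$ at $B$. Letting $B$ vary gives the family. For the converse, suprema preserve (D1), (D3) and monotonicity.
\end{proof}

\section{Embedding finite semidiversities}\label{sec:embed}

We now turn to a finite semidiversity $(X,\delta)$. Its {\em M\"obius coefficients} are the numbers $w_S$, for nonempty $S\subsetneq X$, such that
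\begin{equation}\label{eq:weights}
\delta(X)-\delta(A)=\sum_{S:\,A\subseteq S\subsetneq X}w_S\qquad\text{for all nonempty }A\subseteq X.
\end{equation}
They exist and are unique: the equation for $A=X$ is trivial, and each other equation determines $w_A$ from the coefficients of larger sets. The following criterion and its proof are from \cite[Lem.~1 and Thm.~2]{WBT}.

\begin{proposition}\label{prop:squares}
A finite semidiversity has negative type if and only if all its M\"obius coefficients are non-negative.
\end{proposition}
\begin{proof}
Given $x$, put $y_S=\sum_{A\subseteq S}x_A$ for nonempty $S\subseteq X$. This change of variables is triangular with unit diagonal, hence invertible, and $x$ has zero sum exactly when $y_X=0$. In that case \eqref{eq:weights} gives
\[
\sum_{A,B}x_Ax_B\,\delta(A\cup B)=-\sum_{\emptyset\neq S\subsetneq X}w_S\,y_S^2,
\]
because $S$ contains $A\cup B$ exactly when it contains both $A$ and $B$. The result follows, since the $y_S$ on the right are arbitrary.
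\end{proof}

\begin{theorem}\label{thm:main}
For a finite semidiversity $(X,\delta)$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $(X,\delta)$ embeds in a linear diversity on some $\R^k$.
\item[(ii)] $(X,\delta)$ has negative type.
\item[(iii)] $(X,\delta)$ embeds in a Minkowski diversity whose kernel is a simplex.
\end{enumerate}
The equivalence remains true if the target in (i) is allowed to be a linear semidiversity.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $f$ embed $(X,\delta)$ in a linear semidiversity $(\R^k,\eta)$. Comparing Proposition~\ref{prop:gaps} with \eqref{eq:weights} gives
\[
w_S=\eta(D_S\cup\{0\})-\eta(D_S)\geq0,
\]
and Proposition~\ref{prop:squares} applies.

(ii)$\Rightarrow$(iii). If $\delta(X)=0$, any constant map is an embedding. Otherwise $|X|\geq2$, and since embeddings can be rescaled we may assume $\delta(X)=1$. Take a simplex $K$ with one barycentric coordinate $\beta_S$ for each nonempty $S\subsetneq X$, and define $f(a)$ by
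\[
\beta_S(f(a))=\begin{cases}w_S&\text{if }a\in S,\\0&\text{otherwise.}\end{cases}
\]
These coordinates sum to $1$, by \eqref{eq:weights} with $A=\{a\}$. Since $w_S\geq0$ by Proposition~\ref{prop:squares}, the minimum of $\beta_S$ on $f(A)$ is $w_S$ if $A\subseteq S$ and $0$ otherwise. Proposition~\ref{prop:simplex} and \eqref{eq:weights} now give
\[
\delta_K(f(A))=1-\sum_{S:\,A\subseteq S\subsetneq X}w_S=\delta(A).
\]

(iii)$\Rightarrow$(i). The target is linear by Proposition~\ref{prop:simplex}.
\end{proof}

The sublinear case follows as in \cite{BT24}, using the product of kernels from \cite{BHMT}.

\begin{theorem}\label{thm:subEmbed}
For a finite semidiversity $(X,\delta)$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $(X,\delta)$ embeds in a sublinear diversity on some $\R^k$.
\item[(ii)] $\delta$ is the pointwise maximum of finitely many semidiversities of negative type on $X$.
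\item[(iii)] $(X,\delta)$ embeds in a Minkowski diversity.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $f$ embed $(X,\delta)$ in a sublinear diversity $(\R^k,\eta)$. For each nonempty $B\subseteq X$, Theorem~\ref{thm:max} gives a linear semidiversity $\eta_B\leq\eta$ with equality at $f(B)$. The semidiversities $A\mapsto\eta_B(f(A))$ have negative type by Theorem~\ref{thm:main}, and their maximum is $\delta$.

(ii)$\Rightarrow$(iii). Let $\delta=\max_i\delta_i$, and use Theorem~\ref{thm:main} to embed each $\delta_i$ by a map $f_i$ with kernel $K_i$. Put $f=(f_i)_i$ and $K=\prod_iK_i$. A translate of $\lambda K$ covers $f(A)$ exactly when, for every $i$, a translate of $\lambda K_i$ covers $f_i(A)$. Hence $\delta_K(f(A))=\max_i\delta_i(A)=\delta(A)$.

(iii)$\Rightarrow$(i). Minkowski diversities are sublinear, by Subsection~\ref{sub:examples}.
\end{proof}

If only the equivalence of (i) and (iii) is wanted, then both Hahn--Banach and negative type can be avoided. A kernel can be written down directly using the Cayley trick (see \cite{HRS}), which displays weighted Minkowski sums as slices of one polytope. The spanning assumption below costs nothing, since we may enlarge $X$.

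\begin{proposition}\label{prop:cayley}
Let $(\R^k,\delta)$ be a sublinear diversity and let the finite set $X$ affinely span $\R^k$. List the sets $A/\delta(A)$, for $A\subseteq X$ with $|A|\geq2$, as $A_0,\ldots,A_m$. Choose affinely independent $e_0,\ldots,e_m\in\R^m$ and put
\[
K=\conv\Big(\bigcup_{i=0}^mA_i\times\{e_i\}\Big)\subseteq\R^{k+m}.
\]
Then $a\mapsto(a,0)$ embeds $(X,\delta)$ in $(\R^{k+m},\delta_K)$.
\end{proposition}
\begin{proof}
The polytope $K$ has nonempty interior, because some $A_i$ affinely spans $\R^k$ and the $e_i$ affinely span $\R^m$. The second component of a point of $\lambda K$ has a unique expression $\sum_it_ie_i$ with $t_i\geq0$ and $\sum_it_i=\lambda$. The slice of $\lambda K$ with this second component is therefore $\sum_it_i\conv(A_i)=\conv(\sum_it_iA_i)$.

So a translate of $\lambda K$ covers $A\times\{0\}$ exactly when $A\subseteq\conv(\{z\}+\sum_it_iA_i)$ for some $z\in\R^k$ and some such $t$. By Proposition~\ref{prop:order} and (D3), this inclusion forces $\delta(A)\leq\sum_it_i\delta(A_i)=\lambda$. If $A\subseteq X$ and $|A|\geq2$, the inclusion holds with $\lambda=\delta(A)$, since $A=\delta(A)A_i$ for some $i$. Hence $\delta_K(A\times\{0\})=\delta(A)$. On singletons both sides vanish.
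\end{proof}

\end{document}
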